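\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bM}{\mathbf M}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

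\title[Decoherent histories beyond the Ehrenfest time]
{Decoherent histories in an isolated spin system beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a kicked top made of $N$ qubits, with nearest neighbour Heisenberg
exchange and small static errors in the kicks. The evolution is unitary, the
initial state is a pure product state, and there is no environment. For a typical
fixed realization of the errors, and for times up to a power of $N$, we prove that
histories of the magnetization decohere, that they follow the classical kicked top
from one step to the next, and that the entire history can be read off at the final
time from each of polynomially many disjoint pieces of the chain. When the errors
are larger than $N^{-1/6}$ by a power of $N$, we also identify the probabilities of
the histories with those of a classical top with conditionally Gaussian noise.
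Nothing is assumed about the classical dynamics, which may be chaotic. Such
behaviour was recently obtained for a related model, by heuristic and numerical
arguments, by Pilatowsky-Cameo--Cotler--Ranard--Riedel.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intr}

An isolated quantum system in discrete time is given by a unitary operator $U$ on
a Hilbert space $\mathcal H$ and by a unit vector $\Psi_0$. We take $N$ qubits, and
as the macroscopic variable their magnetization:
\[
\mathcal H=(\CC^2)^{\otimes N},\qquad \bM:=\frac1N\sum_{j=1}^N\sigma_j ,
\]
where $\sigma_j=(\sigma_j^1,\sigma_j^2,\sigma_j^3)$ are the Pauli matrices of the
$j$th qubit. A {\em history} $\alpha=(\be_t,\Omega_t)_{1\le t\le T}$, with
$\be_t\in\mathbb S^2$ and $\Omega_t\subset\RR$, is the assertion that
$\be_t\cdot\bM$ lies in $\Omega_t$ at each time $t$. Its {\em branch} is the vector
\begin{equation}
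\label{eq:branch}
\Psi_\alpha:=\one_{\Omega_T}(\be_T\cdot\bM)\,U\cdots
\one_{\Omega_1}(\be_1\cdot\bM)\,U\,\Psi_0 .
\end{equation}
If the axes $\be_t$ are fixed and each $\Omega_t$ runs through a partition of $\RR$,
then the branches add up to $U^T\Psi_0$. The numbers $\|\Psi_\alpha\|^2$ obey the sum
rules of probability when the {\em decoherence functional}
\begin{equation}
\label{eq:DF}
\mathcal D(\alpha,\beta):=\langle\Psi_\alpha,\Psi_\beta\rangle
\end{equation}
is a diagonal matrix. (Inner products are linear in the first argument.)

This formalism is due to Griffiths \cite{gri}, Omn\`es \cite{omn} and
Gell-Mann--Hartle \cite{gh}. In the account of classical physics proposed in
\cite{gh}, histories of the macroscopic variables of a closed system decohere, and
their probabilities are those of classical equations of motion with weak noise.
Riedel--Zurek--Zwolak \cite{rzz} added the requirement that a history be recorded in
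many disjoint parts of the system. The problem we address is to derive these three
properties from the Schr\"odinger equation alone, for a system with unstable
macroscopic dynamics, and for times long enough for the instability to matter.

\subsection{The model and the classical map}
Let $M$ be the third component of $\bM$. The qubits evolve under the two-body
Hamiltonian
\[
H:=\tfrac14\kappa NM^2+H_{\rm ex},\qquad
H_{\rm ex}:=J\sum_{j=1}^{N-1}(\sigma_j\cdot\sigma_{j+1}-1),
\]
and once per unit of time each of them is turned by the same $g\in\SU$, with a small
error which depends on the site but not on time:
\begin{equation}
\label{eq:U}
U:=e^{-iH}GD,\qquad G:=g^{\otimes N},\qquad
D:=\exp\Big(-i\delta\sum_{j=1}^N\bh_j\cdot\sigma_j\Big).
\end{equation}
The initial state is $\Psi_0=\psi^{\otimes N}$, $\|\psi\|=1$, with Bloch vector
$\bx_0:=\langle\sigma\psi,\psi\rangle\in\mathbb S^2$.

The parameters $\kappa\in\RR$ and $g$ are arbitrary. We assume that
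\begin{equation}
\label{eq:ass1}
\begin{gathered}
|J|\ge\pi/4,\qquad \text{the $3N$ real random variables $h_j^\nu$ are independent},\\
\EE h_j^\nu=0,\qquad \EE (h_j^\nu)^2=1,\qquad |h_j^\nu|\le C_0 .
\end{gathered}
\end{equation}
The size of the errors $\delta$, the longest time $\Lambda$, and the resolution
$\eta$ are powers of $N$:
\begin{equation}
\label{eq:ass2}
\delta=N^{-a},\quad \Lambda=N^\tau,\quad \eta=\Lambda^{-11},\qquad
0<a<\tfrac12,\quad 0<\tau\le\tfrac1{30}\min(a,1-2a).
\end{equation}
Throughout, $N$ is large, and the positive constants $C$, $c$ and the lower bound on
$N$ depend only on $a,\tau,\kappa,J,C_0$.

For $\gamma\in\SU$ define $\rho(\gamma)\in\mathrm{SO}(3)$ by
$\gamma(\bx\cdot\sigma)\gamma^*=(\rho(\gamma)\bx)\cdot\sigma$, and let
$R(b):=\rho(e^{-ib\sigma^3/2})$ be the rotation by the angle $b$ about the third
axis. When $\delta=0$ the state stays in the symmetric subspace, $H_{\rm ex}$
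vanishes there, and \eqref{eq:U} is the kicked top of Haake--Ku\'s--Scharf
\cite{hks}. Its classical limit is the map
\begin{equation}
\label{eq:Phi}
\Phi:\mathbb S^2\to\mathbb S^2,\qquad \Phi(\bx):=R(\kappa y^3)\,\by,\quad
\by:=\rho(g)\bx .
\end{equation}

\noindent
{\bf Example.} For $g=e^{-i\pi\sigma^2/4}$ the point $(0,1,0)$ is fixed by $\Phi$,
and the derivative there has determinant $1$ and trace $\kappa$. For $|\kappa|>2$
this point is hyperbolic, so that quantum fluctuations of size $N^{-1/2}$ are
amplified to size one in a time proportional to $\log N$. That is the Ehrenfest time.
All the theorems below apply with $a=\frac18$ and $\tau=\frac1{240}$.

\medskip

At short times the semiclassical approximation singles out one history of probability
close to one, and decoherence holds for that reason -- see Hepp \cite{hep} and
\cite{omn}. For {\em open} systems, described from the outset by a Lindblad equation,
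classical behaviour for polynomially long times was proved by
Hern\'andez--Ranard--Riedel \cite{hrr} and Galkowski--Zworski \cite{gz}. For isolated
systems, Strasberg--Reinhard--Schindler \cite{srs} evaluated \eqref{eq:DF}
numerically in a random matrix model, for histories with up to five times. We refer
to that paper for the physics literature, and to \cite{ssww,str} for more recent work
on records.

The closest work is that of Pilatowsky-Cameo--Cotler--Ranard--Riedel \cite{pcrr}.
They perturb the kicked top by a random all-to-all three-body interaction, chosen to
conserve the total spin. They obtain a Lindblad equation for the collective spin by a
heuristic derivation supported by numerics, prove that this equation behaves
classically, and check the consistency of histories numerically. They leave open the
case of perturbations which mix the sectors of total spin, as on-site disorder does.
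The operator \eqref{eq:U} is of that type. To our knowledge, the theorems below are
the first to establish the three properties above, at times much longer than $\log N$,
for an isolated system with few-body interactions and unstable macroscopic dynamics.

\subsection{Records and decoherence of histories}
The first result says that a measurement of a short piece of the chain, made at the
final time and in a fixed product basis, reveals the whole past of the magnetization.
A more general version of \eqref{eq:rec} is given in Theorem \ref{t:4} in
\S\ref{s:rec}.

\begin{theo}
\label{t:1}
Assume \eqref{eq:ass1} and \eqref{eq:ass2}. Outside an event of probability at most
$Ce^{-c\Lambda^2}$ the fields $\bh_j$ have the following property. For every $\psi$
and every $T\le\Lambda$ there are indices $\nu(j)\in\{1,2,3\}$ and, for every interval
\begin{equation}
\label{eq:I}
I\subset\{1,\dots,N\},\qquad |I|\ge\delta^{-2}\Lambda^{27},
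\end{equation}
there are $\mathbb S^2$-valued functions $\bz_1^I,\dots,\bz_T^I$ of the commuting
operators $\sigma_j^{\nu(j)}$, $j\in I$, such that for all histories $\alpha$, all
$1\le t\le T$ and all $I,I'$ satisfying \eqref{eq:I},
\begin{equation}
\label{eq:rec}
\big\|\one\{\dist(\be_t\cdot\bz_t^I,\Omega_t)\ge\eta\}\,\Psi_\alpha\big\|
+\big\|\one\{|\bz_t^I-\bz_t^{I'}|\ge\eta\}\,\Psi_\alpha\big\|\le Ce^{-c\Lambda^2}.
\end{equation}
In addition, with $\bz_0^I:=\bx_0$,
\begin{equation}
\label{eq:orbit}
\big\|\one\{|\bz_t^I-\Phi(\bz_{t-1}^I)|\ge C\eta\}\,U^T\Psi_0\big\|
\le Ce^{-c\Lambda^2}.
\end{equation}
\end{theo}

In particular, $|\mathcal D(\alpha,\beta)|\le Ce^{-c\Lambda^2}$ for two histories
with the same axes whose sets are at distance at least $2\eta$ at a single time.

We now fix such fields and one interval $I$, write $\bz_t=\bz^I_t$, and let $\mu$ be
the joint distribution of $\bz_1,\dots,\bz_T$ in the state $U^T\Psi_0$. Choose axes
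$\be_t$ and locally finite partitions $\mathcal P_t$ of $\RR$ into intervals, with
sets of endpoints $\partial\mathcal P_t$. For histories with
$\Omega_t\in\mathcal P_t$ put
\begin{equation}
\label{eq:qt}
\begin{gathered}
\Pi_\alpha:=\prod_{t=1}^T\one_{\Omega_t}(\be_t\cdot\bz_t),\qquad
\mu_\alpha:=\|\Pi_\alpha U^T\Psi_0\|^2,\\
q_t:=\mu\{\dist(\be_t\cdot\bz_t,\partial\mathcal P_t)\le\Lambda^{-7}\}.
\end{gathered}
\end{equation}
The $\Pi_\alpha$ are mutually orthogonal projections acting on the qubits in $I$.

\begin{theo}
\label{t:2}
In the setting of Theorem \ref{t:1} and with the notation \eqref{eq:qt},
\begin{equation}
\label{eq:dec}
\Big(\sum_\alpha\|\Psi_\alpha-\Pi_\alpha U^T\Psi_0\|^2\Big)^{\frac12}
+\|\mathcal D-\diag(\mu_\alpha)\|_{\tr}
\le C\Lambda^{-2}+C\sum_{t=1}^Tq_t^{1/2},
\end{equation}
where $\|\cdot\|_{\tr}$ is the trace norm.
\end{theo}

\noindent
{\bf Remarks.} 1. The terms $q_t$ account for endpoints which cut through a branch.
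Suppose that $\partial\mathcal P_t=\vartheta+\ell\,\mathbb Z$ with
$\ell\ge\Lambda^{-1}$. The average of $q_t$ over $\vartheta\in[0,\ell)$ is at most
$2\Lambda^{-6}$. By Markov's inequality the right hand side of \eqref{eq:dec} is then
at most $C\Lambda^{-1}$, except for a proportion $\Lambda^{-1}$ of the offsets
$\vartheta$.

\noindent
2. The measure $\mu$ does not depend on the axes or on the partitions. Thus a single
random trajectory accounts for all of these measurements, including those in which
cells are merged or times are omitted. The chain contains about $N^{1-2a-27\tau}$
disjoint records of that trajectory.

\noindent
3. The reason for the time scale is the following count. Each collective operator is
a superposition of global rotations with coefficients of polynomial size, as in the
Hubbard--Stratonovich transformation. Hence a branch is a superposition, of total
weight $N^{CT}$, of states of a chain driven by {\em prescribed} rotations. Rotations
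are isometries, so no Lyapunov exponent enters the analysis of those states. The
errors $\delta\bh_j$ excite spin waves whose amplitudes remember the rotations, and
two sequences of rotations at distance $d$ can be told apart except with probability
$\exp(-cN\delta^2d^2\Lambda^{-3})$. This beats the weight $N^{CT}$ until $T$ is a
power of $N$. Spin waves appear as an internal bath for a collective spin in
Lerose et al \cite{ler}. The range $a<\frac12$ in Theorem \ref{t:4} is optimal up to
the endpoint -- see the end of \S\ref{s:rec}.

\noindent
4. We made no attempt to optimize the powers of $\Lambda$. The twist $NM^2$ couples
all pairs of qubits, and the question raised in \cite{pcrr} about systems with only
short range interactions is not answered here. Nor do we treat the three-body model
of that paper.

\subsection{Probabilities of the branches}
An unstable map has many approximate orbits, so \eqref{eq:orbit} does not determine
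$\mu$. To describe $\mu$ we replace the twist by prescribed rotations with angles
$b=(b_1,\dots,b_T)\in\RR^T$:
\[
U_0(b):=\mathrm{Id},\quad
U_t(b):=e^{-ib_tNM/2}e^{-iH_{\rm ex}}GD\,U_{t-1}(b),\quad
M_t(b):=U_t(b)^*MU_t(b).
\]
This is a chain with nearest neighbour interactions only. We need its one and two
point functions,
\begin{equation}
\label{eq:FS}
\begin{gathered}
F_t(b):=\langle M_t(b)\Psi_0,\Psi_0\rangle,\\
\Sigma_{rt}(b):=\Re\langle M_r(b)\Psi_0,M_t(b)\Psi_0\rangle-F_r(b)F_t(b).
\end{gathered}
\end{equation}
Let $p_b$ be the Gaussian density on $\RR^T$ with mean $F(b)$ and covariance
$\Sigma(b)$. The classical process is obtained by closing the loop:
\begin{equation}
\label{eq:proc}
m=(m_1,\dots,m_T)\ \text{ has density }\ P(m):=p_{\kappa m}(m),\qquad
\bx_t:=R(\kappa m_t)\rho(g)\bx_{t-1}.
\end{equation}
To see that $P$ is a probability density, note that $M_t(b)$ depends only on
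$b_1,\dots,b_{t-1}$. The same is then true of the conditional density of $m_t$ given
$m_1,\dots,m_{t-1}$ under $p_b$. Therefore $P$ describes variables which are drawn
one after another, each from a Gaussian law determined by the earlier ones.

\begin{theo}
\label{t:3}
In the setting of Theorem \ref{t:1} suppose also that $a<\frac16$ and
$\tau\le\frac1{50}(1-6a)$. Then $c\,\delta^2\Lambda^{-4}\le N\Sigma(b)\le C\Lambda^4$
for all $b$, and there is a coupling of $\mu$ with the process \eqref{eq:proc} such
that
\begin{equation}
\label{eq:coup}
\PP\Big(\max_{t\le T}|\bz_t-\bx_t|>\Lambda^{-7}\Big)\le C\Lambda^{-1}.
\end{equation}
If $P_\alpha:=\PP(\be_t\cdot\bx_t\in\Omega_t\text{ for all }t)$ then, in the notation
of \eqref{eq:qt},
\begin{equation}
\label{eq:born}
\|\mathcal D-\diag(P_\alpha)\|_{\tr}\le C\Lambda^{-1}+C\sum_{t=1}^Tq_t^{1/2}.
\end{equation}
\end{theo}

\noindent
{\bf Remarks.} 1. Lemma \ref{l:exp} shows that
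$F_t(\kappa m)=x_t^3+\mathcal O(\delta\Lambda^4)$. Hence \eqref{eq:proc} is the map
\eqref{eq:Phi} with a small drift and a small noise, both with memory, added to the
angle of the twist. Equations of this kind are derived formally in \cite{gh} by
expanding the influence functional of Feynman--Vernon \cite{fv} to second order. In
\S\ref{s:llt} we justify such an expansion for our model.

\noindent
2. In \S\ref{s:llt} the noise determines a smallest scale, and the cubic quantum
correction is estimated at that scale. This balance is the one used for Lindblad
equations in \cite{hrr,gz}, where it requires diffusion stronger than $h^{4/3}$. With
$h=1/N$ and diffusion $\delta^2/N$ that is the condition $a<\frac16$.

\medskip

The plan of the paper is as follows. In \S\ref{s:drive} we study the chain driven by
prescribed rotations and show that its final state determines the rotations. The
records are constructed in \S\ref{s:rec}, and in \S\ref{s:dec} they are used to prove
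Theorem \ref{t:2}. \S\ref{s:llt} contains a local limit theorem in dimension $T$, and
\S\ref{s:born} the proof of Theorem \ref{t:3}. The appendix gives a zero-free region
needed in \S\ref{s:llt}. Apart from textbook facts, we use a consequence of the
Lieb--Robinson bound and the Hanson--Wright inequality, both stated in
\S\ref{s:drive}.

\section{The chain driven by prescribed rotations}
\label{s:drive}

We call a quantity {\em negligible} if its size is at most $Ce^{-c\Lambda^2}$,
uniformly in all other data. Since $\Lambda$ is a power of $N$,
\begin{equation}
\label{eq:negl}
\text{a negligible quantity multiplied by $N^{C\Lambda}$ is negligible.}
\end{equation}
We also note that \eqref{eq:ass2} gives $\delta\le\Lambda^{-30}$ and
$N\ge\delta^{-2}\Lambda^{30}$.

The operator $E:=e^{-iH_{\rm ex}}$ commutes with every $\gamma^{\otimes N}$,
$\gamma\in\SU$, and hence with $\bM$. Consequently,
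\[
U=KGW,\qquad K:=e^{-i\kappa NM^2/4},\qquad W:=ED .
\]

\subsection{Reduction to finite range}
For $X\subset\{1,\dots,N\}$ let $E_X$ be defined as $E$, but with only the bonds
contained in $X$. We use a result of Haah--Hastings--Kothari--Low
\cite[Lemma 6]{hhkl}: if $\{1,\dots,N\}$ is the disjoint union of $X,Y,Z$, then
\[
\|E-\widetilde E\|\le CNe^{-c\dist(X,Z)},\qquad
\widetilde E:=E_{X\cup Y}\,E_Y^*\,E_{Y\cup Z}.
\]
Cut the chain into blocks of length $\lceil\Lambda^2\rceil$ (the last one may be
shorter) and assign them periodically to $X,Y,Z,Y,X,Y,\dots$. Then $E-\widetilde E$
is negligible. The operator $\widetilde E$ commutes with global rotations and fixes
$\Psi_0$, and each of its three factors is a tensor product over intervals of length
at most $3\lceil\Lambda^2\rceil$.

Replacing $E$ by $\widetilde E$ changes the branches, the quantities in
\eqref{eq:dec}, and $F$, $\Sigma$ by negligible amounts. {\em From now on we make this
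replacement and drop the tilde.} Its effect on the density $P$ is covered by Lemma
\ref{l:stab}.

A {\em protocol} is a sequence $\gamma=(\gamma_1,\dots,\gamma_T)\in\SU^T$. We put
\[
\Psi_t(\gamma):=\gamma_t^{\otimes N}W\cdots\gamma_1^{\otimes N}W\Psi_0,\qquad
Q_t:=\rho(\gamma_t\cdots\gamma_1),\quad Q_0:=\mathrm{Id},\qquad \bn_t:=Q_t\bx_0 .
\]
Objects attached to a second protocol $\gamma'$ carry a prime, and
\[
d(\gamma,\gamma'):=\max_{t\le T}\|Q_t-Q'_t\| .
\]

Under the driven evolution, an observable at site $j$ stays supported within distance
$C\Lambda^3$ of $j$ up to time $\Lambda$. Since $\Psi_0$ is a product state, there is
an integer $k\le C\Lambda^3$ such that
\begin{equation}
\label{eq:prod}
\text{the restriction of $\Psi_t(\gamma)$ to each residue class modulo $k$ is a
product state.}
\end{equation}
Suppose that one component of each $\sigma_j$ is measured in the state
$\Psi_t(\gamma)$, with outcome $o\in\{\pm1\}^N$. H\"older's inequality over the $k$
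classes and Hoeffding's lemma give
$\EE e^{v\cdot(o-\EE o)}\le e^{k|v|^2/2}$ for $v\in\RR^N$ (see Janson \cite{jan} for
this argument). Hence
\begin{equation}
\label{eq:hoef}
\PP\big(v\cdot(o-\EE o)\ge y\big)\le\exp\big(-cy^2\Lambda^{-3}|v|^{-2}\big),
\qquad y>0 .
\end{equation}

\subsection{Spin waves}
Let $\psi^\perp$ be a unit vector orthogonal to $\psi$, and let $\Psi^{(j)}$ be
obtained from $\Psi_0$ by replacing the $j$th factor with $\psi^\perp$. These vectors
span an eigenspace of $\bx_0\cdot\bM$, on which $E$ acts by a unitary $N\times N$
matrix $u$, independent of $\psi$. As $\frac12(1+\sigma_j\cdot\sigma_{j+1})$ exchanges
two qubits,
\begin{equation}
\label{eq:u}
u-e^{-2iJ\Delta}\ \text{ is negligible},\qquad
(\Delta f)_j:=\sum_{|i-j|=1}(f_i-f_j),
\end{equation}
where $i$ and $j$ range over $\{1,\dots,N\}$. We also put
\[
\bw:=\langle\sigma\psi,\psi^\perp\rangle\in\CC^3,\qquad \bw_t:=Q_t\bw .
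\]
Then $(\Re\bw_t,\Im\bw_t,\bn_t)$ is a positively oriented orthonormal frame. With the
bilinear dot product, $\bw_t\cdot\bw_t=0$ and $\bw_t\cdot\overline{\bw}_t=2$.

The first lemma describes the Bloch vectors
$\bs_j:=\langle\sigma_j\Psi_T(\gamma),\Psi_T(\gamma)\rangle$ of the individual qubits.
We write $\zeta\cdot\bh$ for the vector $(\zeta\cdot\bh_j)_j\in\CC^N$.

\begin{lemm}
\label{l:exp}
For $T\le\Lambda$,
\begin{equation}
\label{eq:exp}
\bs_j=\bn_T+2\delta\Im(\phi_j\overline{\bw}_T)+\br_j,\qquad
\phi:=\sum_{t=0}^{T-1}u^{T-t}(\bw_t\cdot\bh),
\end{equation}
where, with $d=d(\gamma,\gamma')$,
\[
|\phi_j|\le C\Lambda^4,\quad |\phi_j-\phi_j'|\le C\Lambda^4d,\qquad
|\br_j|\le C\delta^2\Lambda^8,\quad |\br_j-\br_j'|\le C\delta^2\Lambda^8d .
\]
\end{lemm}

\begin{proof}
Each row of $u^t$, $t\le\Lambda$, has at most $C\Lambda^3$ non-zero entries, and that
gives the bounds on $\phi$. Moving the rotations to the left, we get
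$\Psi_T(\gamma)=(\gamma_T\cdots\gamma_1)^{\otimes N}\Theta(v)$, where
\[
\Theta(v):=ED_{T-1}\cdots ED_0\Psi_0,\qquad
D_t:=\prod_{l=1}^Ne^{-iv_{t,l}\cdot\sigma_l},\qquad v_{t,l}:=\delta Q_t^{-1}\bh_l .
\]
Thus $\bs_j=Q_Tf(v)$ with $f(v):=\langle\sigma_j\Theta(v),\Theta(v)\rangle$. As a
function of free real variables $v$, $f$ depends only on the $C\Lambda^4$ variables
with $|l-j|\le C\Lambda^3$. Its first and second partial derivatives are bounded by an
absolute constant, because those of $e^{-iv\cdot\sigma}$ have norm at most one. The
remainder $\tilde f(v):=f(v)-f(0)-df(0)v$ therefore satisfies
\[
|\tilde f(v)-\tilde f(v')|\le C\Lambda^8\max(|v|_\infty,|v'|_\infty)\,|v-v'|_\infty,
\qquad \tilde f(0)=0 .
\]
In our case $|v|_\infty\le C\delta$ and $|v-v'|_\infty\le C\delta d$, which gives the
bounds on $\br_j:=Q_T\tilde f(v)$.

It remains to compute the linear part. We have
$(\bx\cdot\sigma_l)\Psi_0=(\bx\cdot\bx_0)\Psi_0+(\bx\cdot\bw)\Psi^{(l)}$, so that
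$d\Theta(0)v=-i\theta\Psi_0-i\delta\sum_l\phi_l\Psi^{(l)}$ with $\theta\in\RR$. Since
$\langle\sigma_j\Psi^{(l)},\Psi_0\rangle$ equals $\overline{\bw}$ for $l=j$ and
vanishes otherwise, $df(0)v=2\delta\Im(\phi_j\overline{\bw})$. Finally,
$f(0)=\bx_0$.
\end{proof}

Applied with $t$ in place of $T$, the lemma shows that the mean of $\bM$ in
$\Psi_t(\gamma)$ is within $C\delta\Lambda^4\le\eta/4$ of $\bn_t$. Since
$N\eta^2\Lambda^{-3}\ge\Lambda^2$, we conclude from \eqref{eq:hoef} that for every
$\be\in\mathbb S^2$,
\begin{equation}
\label{eq:conc}
\one\{|\be\cdot\bM-\be\cdot\bn_t|\ge\eta/2\}\,\Psi_t(\gamma)\ \text{ is negligible.}
\end{equation}

The randomness of the fields and the condition on $J$ are used only in the next lemma.
We write $\|f\|_I^2:=|I|^{-1}\sum_{j\in I}|f_j|^2$.

\begin{lemm}
\label{l:frame}
Outside an event of negligible probability, for all intervals with
$|I|\ge\Lambda^6$, all constants $\zeta_0\in\CC$ and all $\zeta_t\in\CC^3$,
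\begin{equation}
\label{eq:frame}
\Big\|\zeta_0+\sum_{1\le t\le\Lambda}u^t(\zeta_t\cdot\bh)\Big\|_I^2
\ge c\sum_{1\le t\le\Lambda}|\zeta_t|^2 .
\end{equation}
\end{lemm}

\begin{proof}
We estimate the Gram matrix of the constant vector $1$ and the vectors $u^th^\nu$ with
respect to $\|\cdot\|_I$. The Hanson--Wright inequality \cite[Theorem 1.1]{rv} states
that for a vector $h$ of independent centred variables bounded by $C_0$, and any
matrix $B$,
\[
\PP\big(|h\cdot Bh-\EE\,h\cdot Bh|>y\big)
\le C\exp\big(-c\min(y^2\|B\|_{\rm HS}^{-2},\,y\|B\|^{-1})\big).
\]
The entry $\langle u^th^\nu,u^rh^{\nu'}\rangle_I$ is such a form, with $\|B\|$ and
$\|B\|^2_{\rm HS}$ at most $|I|^{-1}$. Its mean is
$|I|^{-1}\sum_{j\in I}(u^{t-r})_{jj}$ if $\nu=\nu'$, and zero otherwise. The entry
$\langle u^th^\nu,1\rangle_I$ is a linear form whose coefficients have squared norm
$|I|^{-1}$, and Hoeffding's inequality applies to it. We take $y=\Lambda^{-2}$ and use
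a union bound over intervals and entries. Outside an event of negligible probability,
all entries are then within $\Lambda^{-2}$ of their means.

If $j$ is at distance $l$ from the ends of the chain, then $(\Delta^n)_{jj}$ has the
same value as on $\mathbb Z$ for $n\le l$. Expanding the exponential, we find for
$|t|\le\Lambda$ that
\[
\Big|(e^{-2iJt\Delta})_{jj}-\frac1\pi\int_0^\pi e^{it\omega(x)}dx\Big|
\le2\min\Big(1,\sum_{n>l}\frac{(8|J|\Lambda)^n}{n!}\Big),\qquad
\omega(x):=4J(1-\cos x).
\]
The sum of the right hand side over $j$ is at most $C\Lambda$. By \eqref{eq:u}, and
since the Gram matrix has at most $3\Lambda+1$ rows, it is within $C\Lambda^{-1}$ in
norm of the matrix of the form
\[
|\zeta_0|^2+\frac1\pi\int_0^\pi\Big|\sum_{t\ge1} e^{it\omega(x)}\zeta_t\Big|^2dx .
\]
The function $\omega$ is monotone on $[0,\pi]$, $|\omega'|\le4|J|$, and its range has
length $8|J|\ge2\pi$. A change of variables and Parseval's identity bound the second
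term from below by $(2|J|)^{-1}\sum_{t\ge1}|\zeta_t|^2$.
\end{proof}

The event in this lemma is the exceptional event of Theorem \ref{t:1}. For the rest of
the paper the fields are fixed and satisfy \eqref{eq:frame}.

\subsection{Separation of protocols}
We can now show that the final state remembers all the rotations.

\begin{prop}
\label{p:sep}
For any two protocols and any interval with $|I|\ge\Lambda^6$,
\begin{equation}
\label{eq:sep}
\|\bs-\bs'\|_I\ge c\,\delta\,d(\gamma,\gamma').
\end{equation}
Moreover,
\begin{equation}
\label{eq:overlap}
|\langle\Psi_T(\gamma),\Psi_T(\gamma')\rangle|
\le\exp\big(-cN\delta^2\Lambda^{-3}d(\gamma,\gamma')^2\big).
\end{equation}
\end{prop}

\begin{proof}
Put $d=d(\gamma,\gamma')$. By Lemma \ref{l:exp},
$|\bs_j-\bs_j'-(\bn_T-\bn_T')|\le C_1\delta\Lambda^4d$ for some $C_1\ge1$. This proves
\eqref{eq:sep} unless $|\bn_T-\bn_T'|\le2C_1\delta\Lambda^4d$, which we now assume.
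The smallest rotation taking $\bn_T'$ to $\bn_T$ takes $\bw_T'$ to
$e^{i\theta}\bw_T$ for some real $\theta$, and so
\begin{equation}
\label{eq:wT}
|\bw_T'-e^{i\theta}\bw_T|\le C\delta\Lambda^4d .
\end{equation}
Inserting this in \eqref{eq:exp} gives
\[
\bs_j-\bs'_j=\bn_T-\bn_T'
+2\delta\Im\big((\phi_j-e^{-i\theta}\phi_j')\overline{\bw}_T\big)
+\mathcal O(\delta^2\Lambda^8d).
\]
The dot product of the right hand side with $\bw_T$ is the sum of a term independent
of $j$, of $-2i\delta(\phi_j-e^{-i\theta}\phi'_j)$, and of the error. Hence
\eqref{eq:frame} shows that
\begin{equation}
\label{eq:eps}
\|\bs-\bs'\|_I\ge c\,\delta\epsilon-C\delta^2\Lambda^8d,\qquad
\epsilon:=\max_{0\le t<T}|\bw_t-e^{-i\theta}\bw_t'| .
\end{equation}
Because $\bw_0=\bw_0'$, we have $|1-e^{i\theta}|\le\epsilon$. Together with
\eqref{eq:wT} this gives $|\bw_t-\bw_t'|\le C\epsilon+C\delta\Lambda^4d$ for all
$t\le T$. As $\bw_t$ determines the frame, $\|Q_t-Q_t'\|\le C|\bw_t-\bw'_t|$. Since
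$\delta\Lambda^8\to0$, we first get $d\le C\epsilon$, and then \eqref{eq:sep} from
\eqref{eq:eps}.

For \eqref{eq:overlap} we use the fidelity
$\|\varrho^{1/2}\varrho'^{1/2}\|_{\tr}$ of two density matrices -- see
\cite[\S9.2]{nc}. For pure states it is the modulus of the inner product. It does not
decrease under partial traces, it is multiplicative under tensor products, and it is
at most $(1-\frac14\|\varrho-\varrho'\|^2_{\tr})^{1/2}$. For the qubit $j$ the trace
norm here is $|\bs_j-\bs_j'|$. By \eqref{eq:prod}, the left hand side of
\eqref{eq:overlap} is thus at most $\exp(-\frac18\sum|\bs_j-\bs_j'|^2)$, with the sum
taken over any one residue class. We choose the class with the largest sum and apply
\eqref{eq:sep} to $I=\{1,\dots,N\}$.
\end{proof}

\section{Construction of the records}
\label{s:rec}

We first build the records for the driven chain, by a least squares fit.

\begin{lemm}
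\label{l:decode}
There are indices $\nu(j)$ and functions $\bz_t^I$ as in Theorem \ref{t:1}, not
depending on $\kappa$ or $g$, such that for every protocol $\gamma$ and every $I$
satisfying \eqref{eq:I},
\begin{equation}
\label{eq:decode}
\one\Big\{\max_{t\le T}|\bz_t^I-\bn_t(\gamma)|\ge\eta/2\Big\}\,\Psi_T(\gamma)\
\text{ is negligible.}
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal N$ be a set of at most $N^{CT}$ protocols which is $N^{-1}$-dense with
respect to $d$. Given the indices, put
$v(\gamma):=(s_j^{\nu(j)})_{j\in I}\in\RR^I$. We claim that they can be chosen so that,
for all $I$ satisfying \eqref{eq:I},
\begin{equation}
\label{eq:vv}
\gamma,\gamma'\in\mathcal N,\ \ d(\gamma,\gamma')\ge\eta/4
\ \Longrightarrow\ |v(\gamma)-v(\gamma')|^2\ge c\Lambda^5 .
\end{equation}
Indeed, let the $\nu(j)$ be independent and uniform. Then $|v(\gamma)-v(\gamma')|^2$
is a sum of independent terms with values in $[0,4]$, and by \eqref{eq:sep} its mean
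is at least $c|I|\delta^2\eta^2\ge c\Lambda^5$. By Chernoff's bound it is smaller than
half of its mean with probability at most $e^{-c\Lambda^5}$. A union bound over pairs
and intervals proves the claim.

For an outcome $o\in\{\pm1\}^I$ of the observables $\sigma_j^{\nu(j)}$, let
$\hat\gamma(o)$ be a minimizer of $|o-v(\cdot)|$ on $\mathcal N$, and define
$\bz_t^I:=\bn_t(\hat\gamma(o))$.

Now let the state be $\Psi_T(\gamma)$, and choose $\gamma^*\in\mathcal N$ with
$d(\gamma,\gamma^*)\le N^{-1}$. Then $\EE o=v(\gamma)$, and
$|v(\gamma)-v(\gamma^*)|\le1$ by Lemma \ref{l:exp}. On the event in \eqref{eq:decode},
$\gamma':=\hat\gamma(o)$ satisfies $d(\gamma',\gamma^*)\ge\eta/4$ and
$|o-v(\gamma')|\le|o-v(\gamma^*)|$. With $v:=v(\gamma')-v(\gamma^*)$, the last
inequality reads $v\cdot(o-v(\gamma^*))\ge\frac12|v|^2$, and by \eqref{eq:vv} it
implies $v\cdot(o-\EE o)\ge\frac14|v|^2$. For a fixed $\gamma'$ this has probability at
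most $e^{-c\Lambda^2}$, by \eqref{eq:hoef} and \eqref{eq:vv}. We sum over
$\gamma'\in\mathcal N$ and use \eqref{eq:negl}.
\end{proof}

The same records work for arbitrary collective dynamics. Let $\mathcal A$ be the
unital algebra generated by the components of $\bM$.

\begin{theo}
\label{t:4}
Let $A_1,\dots,A_T\in\mathcal A$ have norms at most one, and put
$\Psi_A:=A_TW\cdots A_1W\Psi_0$. For $I,I'$ satisfying \eqref{eq:I} and $t\le T$, the
vector $\one\{|\bz_t^I-\bz_t^{I'}|\ge\eta\}\Psi_A$ is negligible. If
$A_t=\one_\Omega(\be\cdot\bM)A_t$ for some $\be\in\mathbb S^2$ and
$\Omega\subset\RR$, then
\[
\one\{\dist(\be\cdot\bz_t^I,\Omega)\ge\eta\}\,\Psi_A\ \text{ is negligible.}
\]
\end{theo}

Before the proofs we record a Gaussian integral, which is also needed in
\S\ref{s:born}. Let $\varphi_s(x):=(2\pi s^2)^{-1/4}e^{-x^2/4s^2}$. Fourier inversion
gives
\begin{equation}
\label{eq:k}
\begin{gathered}
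\varphi_s(M-x)K=\int_\RR k_{s,x}(b)\,e^{-ibNM/2}\,db,\\
k_{s,x}(b):=\frac N{4\pi}\int_\RR\varphi_s(m-x)\,e^{-i\kappa Nm^2/4+ibNm/2}\,dm .
\end{gathered}
\end{equation}
Evaluating the integral we find, for $N^{-1/2}\le s\le1$,
\begin{equation}
\label{eq:kbound}
|k_{s,x}(b)|\le CNs^{\frac12}
\exp\Big(-\frac{N^2s^2(b-\kappa x)^2}{4(1+\kappa^2N^2s^4)}\Big)
\le CNs^{\frac12}e^{-c(b-\kappa x)^2/s^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:1} assuming Theorem \ref{t:4}]
The choice $A_t=\one_{\Omega_t}(\be_t\cdot\bM)KG$ gives \eqref{eq:rec}. For
\eqref{eq:orbit} we show that, up to a negligible error,
\begin{equation}
\label{eq:super}
U^t\Psi_0=\int\Psi_t(\gamma)\,d\lambda_t(\gamma),
\end{equation}
where $\lambda_t$ is a complex measure on $\SU^t$ of total variation at most $N^t$,
carried by protocols with $|\bn_r-\Phi(\bn_{r-1})|\le(|\kappa|+1)\eta$ for all
$r\le t$.

This is clear for $t=0$. To pass from $t-1$ to $t$, write
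$U\Psi_{t-1}(\gamma)=K\Psi_t(\gamma,g)$, and let $m_0$ be the third component of
$\rho(g)\bn_{t-1}$. With $s=N^{-1/2}$ put
\[
\theta(m):=\|\varphi_s\|_{L^1}^{-1}\int_{|x-m_0|\le\eta}\varphi_s(m-x)\,dx .
\]
Then $0\le\theta\le1$, and $1-\theta(m)\le Ce^{-cN\eta^2}$ for $|m-m_0|\le\eta/2$. By
\eqref{eq:conc}, we make a negligible error in replacing $K\Psi_t(\gamma,g)$ by
$\theta(M)K\Psi_t(\gamma,g)$. By \eqref{eq:k} and \eqref{eq:kbound},
$\theta(M)K=\int k(b)e^{-ibNM/2}db$, where $\|k\|_{L^1}\le N$ and the integral of
$|k|$ over $|b-\kappa m_0|\ge(|\kappa|+1)\eta$ is negligible. We discard that part and
set $\gamma_t=e^{-ib\sigma^3/2}g$, which defines $\lambda_t$. The new error is
$N^{t-1}$ times a negligible quantity, and the earlier errors are propagated by a
unitary operator. So \eqref{eq:super} follows from \eqref{eq:negl}.

We now take $t=T$ in \eqref{eq:super} and apply \eqref{eq:decode} under the integral.
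Since $\Phi$ is Lipschitz, this gives \eqref{eq:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
The representation $\gamma\mapsto\gamma^{\otimes N}$ is a sum of multiples of the
irreducible representations $\pi_n$ of dimension $n\le N+1$, and $A\in\mathcal A$ acts
on all copies of $\pi_n$ by the same matrix $A^{(n)}$. By Schur orthogonality,
\[
A=\int_{\SU}k(\gamma)\,\gamma^{\otimes N}d\gamma,\qquad
k(\gamma):=\sum_nn\tr\big(A^{(n)}\pi_n(\gamma)^*\big),
\]
and $\|k\|^2_{L^1}\le\|k\|^2_{L^2}=\sum_n n\|A^{(n)}\|^2_{\rm HS}\le(N+1)^3\|A\|^2$.
Hence for each $t\le T$,
\begin{equation}
\label{eq:PW}
A_tW\cdots A_1W\Psi_0=\int\Psi_t(\gamma)\,d\lambda(\gamma),
\end{equation}
with $\lambda$ of total variation at most $N^{C\Lambda}$. For $t=T$, this and
\eqref{eq:decode} prove the first assertion.

Under the hypothesis of the second assertion, the left hand side of \eqref{eq:PW} does
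not change if we apply $\one_\Omega(\be\cdot\bM)$. On the right hand side, by
\eqref{eq:conc} and \eqref{eq:negl}, the protocols with
$\dist(\be\cdot\bn_t,\Omega)\ge\eta/2$ then contribute negligibly, and we discard
them. In the remaining terms we write
\[
\one_\Omega(\be\cdot\bM)=\frac1{4\pi}\int_0^{4\pi}
\sum_{m\in\Omega\cap\operatorname{Spec}M}e^{ibNm/2}\,
(e^{-ib\,\be\cdot\sigma/2})^{\otimes N}\,db ,
\]
and absorb the rotation about $\be$ into $\gamma_t$. That does not change
$\be\cdot\bn_t$. Finally we apply $A_TW\cdots A_{t+1}W$ and expand these factors as
before. Up to a negligible error, $\Psi_A$ is now a superposition of total weight
$N^{C\Lambda}$ of vectors $\Psi_T(\gamma)$ with
$\dist(\be\cdot\bn_t(\gamma),\Omega)<\eta/2$. The assertion follows from
\eqref{eq:decode} and \eqref{eq:negl}.
\end{proof}

\noindent
{\bf Remark.} For $a>\frac12$ no observable $\bz_1$ has the property in Theorem
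\ref{t:4}, even for $T=2$. Indeed, for any unit vector $\psi_1\in\CC^2$,
\[
\|(W-1)\psi_1^{\otimes N}\|\le\delta\Big(\Big|\sum_j\bh_j\Big|+C\sqrt N\Big),
\]
and the right hand side then tends to zero in probability. Given $\be$, choose
$\gamma$ with $\rho(\gamma)\bx_0=\be$, and take
$A_1=\one_{[1/2,1]}(\be\cdot\bM)\gamma^{\otimes N}$,
$A_2=(\gamma^{-1})^{\otimes N}$. Then $\Psi_A=\Psi_0+o(1)$ for every $\be$, and the
conclusions for $\be$ and $-\be$ contradict each other.

\section{The decoherence functional}
\label{s:dec}

We now show that a function of the magnetization at time $t$ can be replaced by the
same function of its record. To treat all outcomes at once we allow vector valued
functions. If $f$ maps $\RR$ to a Hilbert space $\mathcal K$ and $X$ is self-adjoint
on $\mathcal H$, we put
\[
f(X):=\sum_{x\in\operatorname{Spec}X}f(x)\otimes\one_{\{x\}}(X):
\mathcal H\to\mathcal K\otimes\mathcal H,\qquad \|f(X)\|\le\sup\|f\| .
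\]
In a product of such operators each factor acts as the identity on the auxiliary
spaces already present. We abbreviate $X_t:=\be_t\cdot\bM$ and
$Z_t:=\be_t\cdot\bz_t$.

\begin{prop}
\label{p:calc}
Let $f_t:\RR\to\mathcal K_t$ be Lipschitz functions with $\sup\|f_t\|\le1$, and put
\[
\Psi_f:=f_T(X_T)U\cdots f_1(X_1)U\Psi_0,\qquad
\widehat\Psi_f:=f_T(Z_T)\cdots f_1(Z_1)U^T\Psi_0 .
\]
Then
\[
\|\Psi_f-\widehat\Psi_f\|\le C\eta\sum_{t=1}^T\Lip(f_t)+Ce^{-c\Lambda^2}.
\]
\end{prop}

\begin{proof}
Let $\Xi_t:=U^{T-t}f_t(X_t)U\cdots f_1(X_1)U\Psi_0$, so that $\Xi_0=U^T\Psi_0$ and
$\Xi_T=\Psi_f$. The operators $f_t(Z_t)$ are contractions, and so it is enough to show
that $\|\Xi_t-f_t(Z_t)\Xi_{t-1}\|\le C\eta\Lip(f_t)$, up to a negligible term. For
$l\in\mathbb Z$ put
\[
\Theta_l:=U^{T-t}\one_{[l\eta,(l+1)\eta)}(X_t)\,Uf_{t-1}(X_{t-1})U\cdots
f_1(X_1)U\Psi_0 .
\]
These vectors are orthogonal, at most $N+1$ of them are non-zero, their sum is
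$\Xi_{t-1}$, and
\[
\Big\|\Xi_t-\sum_lf_t(l\eta)\otimes\Theta_l\Big\|\le\eta\Lip(f_t).
\]
Expanding the operators $f_r(X_r)$, $r<t$, in spectral projections writes $\Theta_l$
as a sum of at most $(N+1)^T$ branches, tensored with vectors of norm at most one. (In
these branches $\Omega_r=\RR$ for $r>t$.) By \eqref{eq:rec} and \eqref{eq:negl},
$\Theta_l-\Pi_l\Theta_l$ is negligible, where $\Pi_l:=\one\{|Z_t-l\eta|\le2\eta\}$. We
are left with
\[
\sum_l\big(f_t(l\eta)-f_t(Z_t)\big)\Pi_l\Theta_l .
\]
The $l$th term has norm at most $2\eta\Lip(f_t)\|\Theta_l\|$, and terms with
$|l-l'|>4$ are orthogonal. Since $\sum\|\Theta_l\|^2\le1$, the sum has norm at most
$C\eta\Lip(f_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $V_t(x)\in\ell^2(\mathcal P_t)$ be the basis vector of the cell containing $x$.
Then $\Psi_V=(\Psi_\alpha)_\alpha$ and
$\widehat\Psi_V=(\Pi_\alpha U^T\Psi_0)_\alpha$ are unit vectors. Put
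\[
\beta_t(x):=\max\big(0,1-\Lambda^7\dist(x,\partial\mathcal P_t)\big),\qquad
f_t:=(1-\beta_t)V_t .
\]
Both functions have Lipschitz constants at most $\Lambda^7$, so the error in
Proposition \ref{p:calc} is at most $CT\eta\Lambda^7\le C\Lambda^{-3}$.

We replace $V_t$ by $f_t$ one time after another, beginning with $t=1$. As the
operators $V_r(X_r)$ are isometries,
\[
\|\Psi_V-\Psi_f\|\le\sum_{t=1}^T
\|\beta_t(X_t)Uf_{t-1}(X_{t-1})U\cdots f_1(X_1)U\Psi_0\| .
\]
Proposition \ref{p:calc}, applied to $(f_1,\dots,f_{t-1},\beta_t,1,\dots,1)$, bounds
the $t$th term by
\[
\|\beta_t(Z_t)U^T\Psi_0\|+C\Lambda^{-3}\le q_t^{1/2}+C\Lambda^{-3}.
\]
The same proposition gives $\|\Psi_f-\widehat\Psi_f\|\le C\Lambda^{-3}$. The $Z_t$
commute, and hence $\|\widehat\Psi_f-\widehat\Psi_V\|\le\sum q_t^{1/2}$. Altogether
\[
\|\Psi_V-\widehat\Psi_V\|\le C\Lambda^{-2}+2\sum_{t=1}^Tq_t^{1/2},
\]
which is the estimate for the first term in \eqref{eq:dec}. The projections onto
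$\Psi_V$ and $\widehat\Psi_V$ differ by at most twice this amount in trace norm, and
their partial traces over $\mathcal H$ are $\mathcal D$ and $\diag(\mu_\alpha)$.
\end{proof}

\section{A local limit theorem}
\label{s:llt}

In this section and the next we make the assumptions of Theorem \ref{t:3}. Let
$\Psi(b):=U_T(b)\Psi_0$. This is $\Psi_T(\gamma)$ for the protocol
$\gamma_t=e^{-ib_t\sigma^3/2}g$. With $M_t=M_t(b)$, define
\begin{equation}
\label{eq:chi}
\begin{split}
\chi_b(\xi)&:=\langle\Psi(b-\xi/N),\Psi(b+\xi/N)\rangle\\
&\phantom{:}=\big\langle e^{i\xi_1M_1/2}\cdots e^{i\xi_TM_T/2}\,
e^{i\xi_TM_T/2}\cdots e^{i\xi_1M_1/2}\Psi_0,\Psi_0\big\rangle .
\end{split}
\end{equation}
The second expression is an entire function of $\xi\in\CC^T$. It plays the role of a
joint characteristic function of the non-commuting observables $M_t$.

\begin{lemm}
\label{l:chi}
We have $c\,\delta^2\Lambda^{-4}\le N\Sigma(b)\le C\Lambda^4$ and
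\begin{equation}
\label{eq:far}
|\chi_b(\xi)|\le\exp\big(-c\,\delta^2\Lambda^{-4}|\xi|^2/N\big),\qquad
\xi\in[-N,N]^T .
\end{equation}
For $\xi\in\CC^T$ with $|\xi|\le\xi_0:=\Lambda^4\delta^{-1}\sqrt N$,
\begin{equation}
\label{eq:near}
\chi_b(\xi)=e^{i\xi\cdot F(b)-\frac12\xi\cdot\Sigma(b)\xi}\,(1+\varepsilon_b(\xi)),
\qquad |\varepsilon_b(\xi)|\le C\Lambda^{-1},
\end{equation}
and $\varepsilon_b$ is holomorphic.
\end{lemm}

\begin{proof}
For the protocols given by $b$ and $b'$ we have $Q_tQ_{t-1}^{-1}=R(b_t)\rho(g)$, and so
\[
2d(\gamma,\gamma')\ge\|R(b_t)-R(b_t')\|=2|\sin\tfrac12(b_t-b_t')| .
\]
Thus \eqref{eq:overlap} and $|\xi|^2\le\Lambda|\xi|_\infty^2$ give \eqref{eq:far}.

The product in \eqref{eq:chi} is a palindrome, and therefore equals
$1+iB-\frac12B^2+\mathcal O(|\xi|^3)$ as $\xi\to0$, with $B=\sum\xi_tM_t$. So the
Taylor polynomial of degree two of $\log\chi_b$ is the exponent in \eqref{eq:near}.
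Letting $\xi\to0$ in \eqref{eq:far} gives the lower bound on $\Sigma$. Next, write
$M_t=N^{-1}\sum_jS_{t,j}$ with $S_{t,j}:=U_t(b)^*\sigma_j^3U_t(b)$. The operator
$S_{t,j}$ has norm one and is supported within $C\Lambda^3$ of $j$. Hence
\begin{equation}
\label{eq:Sloc}
\Sigma_{rt}=N^{-2}\sum_{|l-j|\le C\Lambda^3}
\big(\Re\langle S_{r,l}\Psi_0,S_{t,j}\Psi_0\rangle
-\langle S_{r,l}\Psi_0,\Psi_0\rangle\langle S_{t,j}\Psi_0,\Psi_0\rangle\big),
\end{equation}
and the upper bound follows.

The product in \eqref{eq:chi} consists of $2TN$ factors
$e^{i\xi_tS_{t,j}/2N}=1+Y$, where $\|Y\|\le|\xi|_\infty/N$ for $|\xi|_\infty\le N$.
The support of each factor meets at most $C\Lambda^4$ of the others. By Proposition
\ref{p:zero}, $\chi_b$ has no zeros in a polydisc $|\xi|_\infty<r:=cN\Lambda^{-4}$. In
that polydisc $\Re\log\chi_b\le\sum|\xi_t|\le N$, and $\log\chi_b(0)=0$. The
Borel--Carath\'eodory inequality, applied on complex lines through $0$, bounds the
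homogeneous term of degree $n$ of $\log\chi_b$ by $2N(|\xi|_\infty/r)^n$. Since
$\xi_0\le r/2$, for $|\xi|\le\xi_0$ the terms of degree at least three add up to at
most
\[
4N(\xi_0/r)^3\le C\Lambda^{24}\delta^{-3}N^{-\frac12}\le C\Lambda^{-1}.
\]
The last inequality is the assumption $50\tau\le1-6a$.
\end{proof}

The estimate of the inverse Fourier transform will be integrated over a set of growing
dimension, so we need it with a relative error.

\begin{prop}
\label{p:llt}
Let $w_b(m):=(2\pi)^{-T}\int_{[-N,N]^T}e^{-i\xi\cdot m}\chi_b(\xi)\,d\xi$. For all
$b,m\in\RR^T$,
\[
|w_b(m)-p_b(m)|\le C\Lambda^{-1}p_b(m)+Ce^{-c\Lambda^2}.
\]
\end{prop}

\begin{proof}
Put $y:=|\Sigma^{-1/2}(m-F)|$ and change variables by $\xi=\Sigma^{-1/2}Ov$, with $O$
an orthogonal matrix such that $\xi\cdot(m-F)=yv_1$. The Jacobian
$\det\Sigma^{-1/2}$ is at most $N^{C\Lambda}$. Let
$\mathcal C:=[-2\Lambda,2\Lambda]^T$. If $\Re v\in\mathcal C$ and
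$|\Im v|\le\Lambda$, the lower bound on $\Sigma$ gives
$|\xi|\le C\Lambda^{7/2}\delta^{-1}\sqrt N\le\xi_0\le N$.

For real $v\notin\mathcal C$ with $\xi\in[-N,N]^T$, $\chi_b(\xi)$ is negligible: we use
\eqref{eq:near} if $|\xi|\le\xi_0$, and \eqref{eq:far} otherwise. The integral of
$e^{-|v|^2/2}$ outside $\mathcal C$ is negligible as well. By \eqref{eq:negl}, up to a
negligible term,
\[
w_b(m)-p_b(m)=(2\pi)^{-T}\det\Sigma^{-\frac12}
\int_{\mathcal C}e^{-iyv_1-\frac12v\cdot v}\,\varepsilon_b(\xi)\,dv .
\]
We move the contour in $v_1$ to $\Im v_1=-\theta$, where $\theta:=\min(y,\Lambda)$. On
the two vertical segments the exponential has modulus at most $e^{-2\Lambda^2}$, so
their contribution is negligible. The horizontal segment contributes at most
\[
C\Lambda^{-1}(2\pi)^{-T/2}\det\Sigma^{-\frac12}\,e^{-y\theta+\theta^2/2}.
\]
For $y\le\Lambda$ this is $C\Lambda^{-1}p_b(m)$. For $y>\Lambda$ the last factor is at
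most $e^{-\Lambda^2/2}$, and the expression is negligible.
\end{proof}

\section{Identification of the probabilities}
\label{s:born}

We begin with the stability of the process \eqref{eq:proc} under small changes of its
coefficients.

\begin{lemm}
\label{l:stab}
Let $P'$ be the density defined as in \eqref{eq:proc}, with $F(b),\Sigma(b)$ replaced
by $F'(b),\Sigma'(b)$, in one of the following two cases:
\begin{enumerate}
\item $F'(b)=F(b+y)$ and $\Sigma'(b)=\Sigma(b+y)$, where $|y|_\infty\le\Lambda^{10}/N$;
\item $F'$ and $\Sigma'$ are defined using $e^{-iH_{\rm ex}}$ rather than
$\widetilde E$.
\end{enumerate}
Then $\|P'-P\|_{L^1}\le C\Lambda^{-1}$.
\end{lemm}

\begin{proof}
The derivative $\partial_{b_r}S_{t,j}$ is given by a commutator with
$\frac12\sum_lS_{r,l}$, to which at most $C\Lambda^3$ terms contribute. Hence the first
derivatives of $F_t$ are bounded by $C\Lambda^3$ and, by \eqref{eq:Sloc}, those of the
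entries of $\Sigma$ by $C\Lambda^6/N$. In both cases we therefore have
$|F'-F|\le\Lambda^{15}/N$ and $\|\Sigma'-\Sigma\|\le\Lambda^{19}/N^2$. Since
$\delta\sqrt N\ge N^{1/3}\ge\Lambda^{60}$, the lower bound on $\Sigma$ gives
\[
|\Sigma^{-\frac12}(F'-F)|\le\Lambda^{-3},\qquad
\|\Sigma^{-\frac12}\Sigma'\Sigma^{-\frac12}-\mathrm{Id}\|\le\Lambda^{-3}.
\]
The formula for a Gaussian density now shows that $P'(m)\ge(1-C\Lambda^{-1})P(m)$
whenever
\[
\mathcal Q(m):=|\Sigma(\kappa m)^{-\frac12}(m-F(\kappa m))|^2\le\Lambda^2 .
\]
We have $\mathcal Q=\sum_t\zeta_t^2$, where $\zeta_t$ is $m_t$ minus its conditional
mean, divided by its conditional standard deviation. Under $P$ each $\zeta_t$ is a
standard normal variable, so $\mathcal Q\le\Lambda^2$ with probability at least
$1-\Lambda^{-1}$. As $P$ and $P'$ are both probability densities, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
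The bounds on $\Sigma$ were proved in Lemma \ref{l:chi}. To compare $\mu$ with $P$ we
compute the statistics of an unsharp measurement of $M$ in two ways. Let
$s:=\Lambda^{-9}$ and
\[
\pi(x):=\|\varphi_s(M-x_T)U\cdots\varphi_s(M-x_1)U\Psi_0\|^2,\qquad x\in\RR^T .
\]
This is a probability density. We write $\mathcal G_s$ for the centred Gaussian density
with covariance $s^2\,\mathrm{Id}$, in any dimension.

First, we apply Proposition \ref{p:calc} with $\be_t=(0,0,1)$ and
$f_t(m)=\varphi_s(m-\cdot)\in L^2(\RR)$, so that $\Lip(f_t)\le1/(2s)$. If $\mu^3$ is
the law of $(z_1^3,\dots,z_T^3)$, then
$\|\widehat\Psi_f(x)\|^2=(\mathcal G_s*\mu^3)(x)$, and hence
\begin{equation}
\label{eq:way1}
\|\pi-\mathcal G_s*\mu^3\|_{L^1}\le CT\eta/s\le C\Lambda^{-1}.
\end{equation}

Second, by \eqref{eq:k}, with $k(b):=\prod_tk_{s,x_t}(b_t)$,
\[
\pi(x)=(2/N)^T\iint k(b-\xi/N)\,\overline{k(b+\xi/N)}\,\chi_b(\xi)\,d\xi\,db .
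\]
If $|\xi_t|>N$, then one of the numbers $b_t\pm\xi_t/N$ is at distance more than $1$
from $\kappa x_t$. By \eqref{eq:kbound}, the region $\xi\notin[-N,N]^T$ thus
contributes a negligible amount. In each variable we write the product of the two
integrals \eqref{eq:k} as an integral over the points $m\pm v/2$:
\[
\begin{split}
&\frac2N\,k_{s,x}(b-\xi/N)\,\overline{k_{s,x}(b+\xi/N)}\\
&\qquad=\frac N{8\pi^2}\iint e^{-i\xi m}\,\mathcal G_s(x-m)\,
e^{-v^2/8s^2+iNv(b-\kappa m)/2}\,dv\,dm\\
&\qquad=\frac1{2\pi}\int e^{-i\xi m}\,\mathcal G_s(x-m)\,
\mathcal G_{s_*}(b-\kappa m)\,dm,
\end{split}
\]
where $s_*:=1/(Ns)=\Lambda^9/N$. With $b=\kappa m+y$ we conclude that, up to a
negligible term,
\[
\pi(x)=\iint\mathcal G_s(x-m)\,\mathcal G_{s_*}(y)\,w_{\kappa m+y}(m)\,dy\,dm .
\]
Let $\tilde\pi$ be given by the same integral with $p$ in place of $w$. It is a
probability density, because $m\mapsto p_{\kappa m+y}(m)$ is one for every $y$.
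Proposition \ref{p:llt} gives
$|\pi-\tilde\pi|\le C\Lambda^{-1}\tilde\pi+Ce^{-c\Lambda^2}$, and so the integral of
$|\pi-\tilde\pi|$ over $[-2,2]^T$ is at most $C\Lambda^{-1}$. Since
$\operatorname{Spec}M\subset[-1,1]$, the mass of $\pi$ outside that cube is negligible.
The mass of $\tilde\pi$ outside it is then at most $C\Lambda^{-1}$. Moreover,
$|y|_\infty\le\Lambda s_*$ except on a set of negligible $\mathcal G_{s_*}$-measure.
Lemma \ref{l:stab} now gives $\|\pi-\mathcal G_s*P\|_{L^1}\le C\Lambda^{-1}$, whether
$P$ is defined using $\widetilde E$ or $e^{-iH_{\rm ex}}$. Combined with
\eqref{eq:way1}, this yields
\begin{equation}
\label{eq:TV}
\|\mathcal G_s*\mu^3-\mathcal G_s*P\|_{L^1}\le C\Lambda^{-1}.
\end{equation}

By \eqref{eq:TV} we can realize $(\bz_t)$, $m$, and two standard Gaussian vectors
$\zeta,\zeta'$ on one probability space so that $z_t^3+s\zeta_t=m_t+s\zeta_t'$ for all
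$t$, with probability at least $1-C\Lambda^{-1}$. Using also \eqref{eq:orbit}, with
probability at least $1-C\Lambda^{-1}$ we have
\[
|z_t^3-m_t|\le s\Lambda^{\frac12},\qquad |\bz_t-\Phi(\bz_{t-1})|\le C\eta,\qquad
1\le t\le T .
\]
The third components of $\Phi(\bz_{t-1})$ and $\rho(g)\bz_{t-1}$ are equal. On this
event we therefore have
$|\bz_t-R(\kappa m_t)\rho(g)\bz_{t-1}|\le Cs\Lambda^{1/2}$. Rotations are isometries,
so these errors only add up:
\[
|\bz_t-\bx_t|\le CTs\Lambda^{\frac12}\le\Lambda^{-7}.
\]
This proves \eqref{eq:coup}. On the same event, $\be_t\cdot\bz_t$ and
$\be_t\cdot\bx_t$ lie in the same cell unless the former is within $\Lambda^{-7}$ of
$\partial\mathcal P_t$. Hence
$\sum_\alpha|\mu_\alpha-P_\alpha|\le C\Lambda^{-1}+2\sum_tq_t$, and \eqref{eq:born}
follows from Theorem \ref{t:2}.
\end{proof}

\appendix

\section{Products of operators close to the identity}

The following is a standard consequence of the cluster expansion
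\cite{kp}; see Bravyi--Gosset--Movassagh \cite{bgm} and Wild--Alhambra \cite{wa} for
closely related statements about quantum dynamics. We give the inductive proof, in the
manner of Dobrushin \cite{dob}.

\begin{prop}
\label{p:zero}
Let $\Psi_0$ be a product state. Let $Y_1,\dots,Y_n$ be operators, each acting on a
non-empty set of qubits, and suppose that each of these sets meets at most $k$ of them,
itself included. If $\|Y_l\|\le1/(8ek)$ for all $l$, then
\[
\langle(1+Y_1)\cdots(1+Y_n)\Psi_0,\Psi_0\rangle\ne0 .
\]
\end{prop}

\begin{proof}
Call two indices adjacent if their sets of qubits meet. For $V\subset\{1,\dots,n\}$ put
\[
\mathcal Z(V):=\Big\langle\prod_{l\in V}(1+Y_l)\Psi_0,\Psi_0\Big\rangle,\qquad
w(V):=\Big\langle\prod_{l\in V}Y_l\,\Psi_0,\Psi_0\Big\rangle ,
\]
with the factors in increasing order. We show by induction on $|V|$ that
\begin{equation}
\label{eq:ind}
|\mathcal Z(V\setminus\{l\})|\le(1+1/k)\,|\mathcal Z(V)|,\qquad l\in V .
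\end{equation}
Since $\mathcal Z(\emptyset)=1$, that proves the proposition.

Expand $\mathcal Z(V)=\sum_{V'\subset V}w(V')$, and sort the sets $V'$ containing $l$
by their connected component $S$ containing $l$. Operators on disjoint sets of qubits
commute, and their expectations in $\Psi_0$ factorize. Hence
\[
\mathcal Z(V)=\mathcal Z(V\setminus\{l\})+\sum_Sw(S)\,\mathcal Z(V\setminus\bar S),
\]
where $\bar S\supset S$ is the set of indices adjacent to an element of $S$. Since
$|\bar S|\le k|S|$, the inductive hypothesis gives
$|\mathcal Z(V\setminus\bar S)|\le e^{|S|}|\mathcal Z(V\setminus\{l\})|$. There are at
most $(4k)^{j-1}$ connected sets with $j$ elements containing $l$: such a set has a
spanning tree rooted at $l$, there are at most $4^{j-1}$ plane trees with $j-1$ edges,
and there are at most $k$ choices for each edge. As $|w(S)|\le(8ek)^{-|S|}$ and
\[
\sum_{j\ge1}(4k)^{j-1}(8k)^{-j}=\frac1{4k}\le\frac1{k+1},
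\]
we obtain $|\mathcal Z(V)|\ge\frac k{k+1}|\mathcal Z(V\setminus\{l\})|$, which is
\eqref{eq:ind}.
\end{proof}

\end{document}
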